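\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Strongly damped wave equation]{A short proof of well-posedness and existence of the attractor for the strongly damped wave equation with exponential nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05, 35B41}
\keywords{strongly damped wave equation, global attractor}

\begin{abstract}
We give a short proof of Khanmamedov's theorems that the planar strongly damped wave equation with exponential damping and source is well posed and has a global attractor in $(H_0^1(\Omega)\cap L^\infty(\Omega))\times L^2(\Omega)$. Both the $L^\infty$ bound and the asymptotic compactness come from an ordinary differential equation satisfied by $w+(-\Delta)^{-1}w_t$. The proof needs less of the damping term than the original one, and it shows that the attractor is bounded in $H^2(\Omega)\times H^1(\Omega)$.
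\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{eq}
w_{tt}-\Delta w_t+f(w_t)-\Delta w+g(w)=h
\end{equation}
in a bounded planar domain. Equations of this type model viscoelastic media, and their attractors have a large literature. For linear damping, subcritical sources were treated in \cite{GM,Mas} and critical ones in \cite{CC,PS}. Pata and Zelik \cite{PZ} proved that the attractor is regular in the critical case, and Kalantarov and Zelik \cite{KZ1} allowed sources of any polynomial growth. Nonlinear damping $f(w_t)$, up to critical growth, was studied by Dell'Oro and Pata \cite{DP1,DP2}. For damping that depends on the displacement, see \cite{K1,KZ2}.

Khanmamedov \cite{K} considered \eqref{eq} in two dimensions with exponentially growing $f$ and $g$. He proved that it is well posed and has a global attractor in $(H_0^1(\Omega)\cap L^\infty(\Omega))\times L^2(\Omega)$. His $L^\infty$ bound comes from splitting the solution and estimating heat equations, one of them with $L^1$ data. Uniqueness is obtained from difference quotients in time and convexity inequalities. Asymptotic compactness takes two further arguments, one in the energy norm and one, with a new splitting, in $L^\infty$.

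Our aim is a simpler proof of both results. Let $A=-\Delta$ with the Dirichlet condition. By \eqref{eq}, the function $y=w+A^{-1}w_t$ solves
\begin{equation}\label{ode}
y_t+y=b,\qquad b:=A^{-1}\bigl(h-g(w)+w_t-f(w_t)\bigr).
\end{equation}
Since the Green function is logarithmic, $\|b\|_{L^\infty}$ is controlled by the energy and its rate of dissipation. This gives an $L^\infty$ bound on $w$, uniform in time. For $t\ge1$ the velocity is bounded in $H_0^1$, so $b$ is bounded in $H^2$ by Trudinger's inequality. Then \eqref{ode} gives asymptotic compactness in both norms at once. Uniqueness follows from an energy equality, which we prove for every weak solution by truncation.

The individual tools are known. From \cite{K} we keep the Galerkin scheme, the multiplier $w_{tt}$, the Lyapunov function, and the idea of bounding $\|w\|_{L^\infty}$ by the dissipation integral after splitting according to the size of $w_t$. The variable $y$ is an analogue of the one used by Andrews \cite{An} and Pego \cite{Pe} in one-dimensional viscoelasticity; a related multiplier appears in \cite{KZ2}. The smoothing of $w_t$ is exploited in \cite{PZ,KZ1}. Lemma \ref{green} is a form of the classical fact that $A^{-1}$ maps $L\log L$ into $L^\infty$ in the plane (compare \cite{BM}), and Lemma \ref{trunc} is a truncation argument in the manner of \cite{BB,Po}. The last step is the usual one for gradient systems \cite{Ha}, with closedness in place of continuity as in \cite{PZ2}. Our contribution is to combine them through \eqref{ode}. No result of \cite{K} is used. Apart from textbook facts, the only result we quote is Trudinger's inequality.

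Section 2 contains the hypotheses and the two theorems. Well-posedness is proved in Section 3 and the attractor is constructed in Section 4. Three auxiliary lemmas are proved in the appendix.

\section{Statement of the problem and results}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and let $h\in L^2(\Omega)$. The problem is
\begin{equation}\label{P}
\begin{cases}
w_{tt}-\Delta w_t+f(w_t)-\Delta w+g(w)=h&\text{in }(0,\infty)\times\Omega,\\
w=0&\text{on }(0,\infty)\times\partial\Omega,\\
w(0)=w_0,\quad w_t(0)=w_1&\text{in }\Omega.
\end{cases}
\end{equation}
Let $\lambda_1$ be the first eigenvalue of $A$. We assume that $f,g\in C^1(\R)$ and that, for some $c>0$ and $\gamma\in[1,2)$,
\begin{gather}
f(0)=0,\qquad \inf_{\R}f'>-\lambda_1,\label{Hf}\\
\liminf_{|s|\to\infty}\frac{g(s)}{s}>-\lambda_1,\qquad |g(s)|\le c\bigl(1+e^{|s|^\gamma}\bigr)\quad(s\in\R),\label{Hg}\\
|f(s)|\le c\,e^{c|s|}\quad(s\in\R).\label{He}
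\end{gather}
In \cite{K} the place of \eqref{He} is taken by the two conditions
\begin{equation}\label{HK}
\int_{\R}\frac{|f'(s)|\,ds}{s(f(s)+\lambda_1s)+1}<\infty,\qquad |f(-s)|\le c(1+|f(s)|).
\end{equation}
Given \eqref{Hf}, the first of these implies \eqref{He} (Lemma \ref{growth}). So the theorems below contain Theorems 2.1 and 2.2 of \cite{K}. They also cover $f(s)=\sinh s$ and $f(s)=e^s-1$, which violate \eqref{HK}.

We omit $\Omega$ from the names of function spaces. We write $\|\cdot\|$ for the norm of $L^2$, and $\langle\cdot,\cdot\rangle$ for the integral of a product and for the duality between $H^{-1}$ and $H_0^1$. Put
\[
\cH=H_0^1\times L^2,\qquad X=(H_0^1\cap L^\infty)\times L^2,
\]
with $\|(u,v)\|_{\cH}^2=\|\nabla u\|^2+\|v\|^2$ and $\|(u,v)\|_X=\|(u,v)\|_{\cH}+\|u\|_{L^\infty}$. The space $C_s(0,T;L^2)$ consists of the bounded, weakly continuous maps $[0,T]\to L^2$. The letter $C$ stands for constants and $Q$ for nondecreasing functions $\R_+\to\R_+$. They depend only on $\Omega,f,g,h$ and may change from line to line.

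\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{P} on $[0,T]$ is a function $w\in C([0,T];H_0^1)$ such that
\[
w_t\in C_s(0,T;L^2)\cap L^2(0,T;H_0^1),\qquad f(w_t),\,g(w)\in L^1((0,T)\times\Omega),
\]
$w(0)=w_0$, $w_t(0)=w_1$, and, for all $t\in[0,T]$ and $\phi\in H_0^1\cap L^\infty$,
\begin{equation}\label{W}
\langle w_t(t)-w_1,\phi\rangle+\int_0^t\bigl(\langle\nabla(w+w_t),\nabla\phi\rangle+\langle f(w_t)+g(w)-h,\phi\rangle\bigr)\,ds=0.
\end{equation}
\end{definition}

This is the definition of \cite{K}, with the equation integrated in time. It does not require $w$ to be bounded or $f(w_t)w_t$ to be integrable.

\begin{theorem}\label{T1}
Assume \eqref{Hf}--\eqref{He}. For every $T>0$ and $\xi=(w_0,w_1)\in X$, problem \eqref{P} has exactly one weak solution on $[0,T]$. This solution satisfies
\[
(w,w_t)\in C([0,T];X),\qquad \sqrt t\,w_{tt}\in L^2(0,T;L^2),
\]
and, for $t\in[0,T]$,
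\begin{gather}
\|(w(t),w_t(t))\|_{\cH}+\int_0^t\bigl(\|\nabla w_t\|^2+\langle f(w_t),w_t\rangle\bigr)\,ds\le Q(\|\xi\|_{\cH}),\label{B1}\\
\|w(t)\|_{L^\infty}\le e^{-t}\|w_0\|_{L^\infty}+Q(\|\xi\|_{\cH}).\label{B2}
\end{gather}
If $\tilde w$ is the weak solution with data $\tilde\xi\in X$, and $r=\max\{\|\xi\|_X,\|\tilde\xi\|_X\}$, then
\begin{equation}\label{Lip}
\|(w(t)-\tilde w(t),w_t(t)-\tilde w_t(t))\|_{\cH}\le e^{Q(r)t}\|\xi-\tilde\xi\|_{\cH}.
\end{equation}
\end{theorem}

Thus $S(t)\xi=(w(t),w_t(t))$ defines a semigroup on $X$.

\begin{definition}
A set $\cA\subset X$ \emph{attracts} a set $B\subset X$ if $\sup_{\xi\in B}\dist_X(S(t)\xi,\cA)\to0$ as $t\to\infty$. It is \emph{invariant} if $S(t)\cA=\cA$ for all $t\ge0$. A \emph{global attractor} is a compact invariant set that attracts every bounded subset of $X$.
\end{definition}

\begin{theorem}\label{T2}
Assume \eqref{Hf}--\eqref{He}. Then the semigroup $S(t)$ has a global attractor in $X$. The attractor is bounded in $(H^2\cap H_0^1)\times H_0^1$.
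\end{theorem}

\section{Well-posedness}

Recall that $A^{-1}$ is bounded from $L^2$ to $D(A)=H^2\cap H_0^1$, and that $D(A)$ is compactly embedded in $H_0^1\cap C(\overline\Omega)$. Let $G(s)=\int_0^sg$. By \eqref{Hf} and \eqref{Hg} we can fix $\lambda\in(0,\lambda_1)$ such that
\[
f_1(s):=f(s)+\lambda s\ \text{ is nondecreasing},\qquad sg(s)\ge-\lambda s^2-C,\qquad G(s)\ge-\tfrac\lambda2s^2-C.
\]
Put $\kappa=1-\lambda/\lambda_1>0$, and note that $sf_1(s)\ge0$.

Trudinger's inequality \cite{Tr} states that there is $\alpha>0$ such that $\int_\Omega e^{\alpha u^2}dx\le C$ for all $u\in H_0^1$ with $\|\nabla u\|\le1$. Each of $f,g,G$ is $O(e^{\beta s^2})$ for every $\beta>0$. Hence
\begin{equation}\label{Tru}
\|f(u)\|_{L^4}+\|g(u)\|_{L^4}+\|G(u)\|_{L^4}\le Q(\|\nabla u\|),\qquad u\in H_0^1.
\end{equation}
By Vitali's theorem, the maps $u\mapsto f(u),g(u),G(u)$ are therefore continuous from each ball of $H_0^1$, with the $L^2$ metric, into $L^2$. In particular, the energy
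\[
E(u,v)=\tfrac12\|v\|^2+\tfrac12\|\nabla u\|^2+\langle G(u),1\rangle-\langle h,u\rangle
\]
is continuous on $\cH$, and
\begin{equation}\label{coer}
\tfrac\kappa4\|\xi\|_{\cH}^2-C\le E(\xi)\le Q(\|\xi\|_{\cH}),\qquad\xi\in\cH.
\end{equation}
Throughout this section $(w_0,w_1)\in X$ and $R=\|(w_0,w_1)\|_{\cH}$.

Suppose that a function $w$ with these initial data satisfies the energy equality
\begin{equation}\label{EE}
E(w(t),w_t(t))+\int_0^t\bigl(\|\nabla w_t\|^2+\langle f(w_t),w_t\rangle\bigr)\,ds=E(w_0,w_1).
\end{equation}
The integrand is at least $\kappa\|\nabla w_t\|^2+\langle f_1(w_t),w_t\rangle$. So \eqref{coer} and \eqref{Tru} give
\begin{equation}\label{EB}
\|(w(t),w_t(t))\|_{\cH}+\|g(w(t))\|+\int_0^t\bigl(\|\nabla w_t\|^2+\langle f_1(w_t),w_t\rangle\bigr)\,ds\le Q(R).
\end{equation}

We begin with existence.

\begin{lemma}\label{exist}
Problem \eqref{P} has a weak solution on $[0,T]$ such that
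\begin{equation}\label{smooth}
t\|\nabla w_t(t)\|^2+\int_0^ts\|w_{tt}\|^2ds\le Q(R+T),\qquad 0<t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,e_2,\dots$ be an orthonormal basis of $L^2$ made of eigenfunctions of $A$, and let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. Let $w^n$ solve the system of ordinary differential equations in $P_nL^2$
\[
w^n_{tt}+A(w^n+w^n_t)+P_n\bigl(f(w^n_t)+g(w^n)-h\bigr)=0,\qquad (w^n,w^n_t)(0)=(P_nw_0,P_nw_1).
\]
Multiplication by $w^n_t$ gives \eqref{EE} with the projected data, whose norm in $\cH$ is at most $R$. So $w^n$ exists for all $t\ge0$ and satisfies \eqref{EB}.

Next multiply by $w^n_{tt}$. Dropping the index $n$, put
\[
\Lambda=\tfrac12\|\nabla(w+w_t)\|^2+\langle F_1(w_t),1\rangle,\qquad F_1(s)=\int_0^sf_1.
\]
By \eqref{EB},
\begin{align*}
\Lambda'+\|w_{tt}\|^2&=\langle\nabla(w+w_t),\nabla w_t\rangle+\langle h-g(w)+\lambda w_t,w_{tt}\rangle\\
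&\le Q(R)\bigl(1+\|\nabla w_t\|^2\bigr)+\tfrac12\|w_{tt}\|^2.
\end{align*}
Since $0\le F_1(s)\le sf_1(s)$, \eqref{EB} also gives $\int_0^T\Lambda\,dt\le Q(R+T)$. Multiplying the last display by $t$ and integrating, we obtain \eqref{smooth} for $w^n$.

By these bounds and the Arzel\`a--Ascoli theorem, along a subsequence,
\begin{align*}
w^n&\to w&&\text{weakly in $H^1(0,T;H_0^1)$ and strongly in $C([0,T];L^2)$},\\
w^n_t&\to w_t&&\text{strongly in $C([\delta,T];L^2)$ for every $\delta\in(0,T)$}.
\end{align*}
The limit satisfies $w(0)=w_0$, $\|w_t(t)\|\le Q(R)$ and \eqref{smooth}. Also $g(w^n(t))\to g(w(t))$ in $L^2$ for each $t$, with a uniform bound. The inequality
\[
|f_1(s)|\le\max_{[-k,k]}|f_1|+k^{-1}sf_1(s),\qquad k>0,
\]
and \eqref{EB} show that the functions $f_1(w^n_t)$ are equi-integrable on $(0,T)\times\Omega$. By Vitali's theorem, $f(w^n_t)\to f(w_t)$ in $L^1((0,T)\times\Omega)$. Hence \eqref{W} holds for every $\phi=e_j$ and $t\in(0,T]$. It follows that $w_t(t)\to w_1$ weakly in $L^2$ as $t\to0$. So, with $w_t(0)=w_1$, we have $w_t\in C_s(0,T;L^2)$.

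It remains to pass to general $\phi$. Subtract \eqref{W} at time $\delta$ from \eqref{W} at time $t>\delta$. On $[\delta,T]$ the function $f(w_t)$ is bounded in $L^2$, by \eqref{smooth} and \eqref{Tru}. So the resulting identity extends by density to all $\phi\in H_0^1$. For $\phi\in H_0^1\cap L^\infty$ we may let $\delta\to0$, which gives \eqref{W}.
\end{proof}

The next three lemmas apply to arbitrary weak solutions.

\begin{lemma}\label{energy}
Every weak solution satisfies $w_t\in C([0,T];L^2)$, \eqref{EE} and \eqref{EB}.
\end{lemma}

\begin{proof}
Since $w\in C([0,T];H_0^1)$, we have $g(w)\in C([0,T];L^2)$. So Lemma \ref{trunc} applies with
\[
v=w_t,\qquad \ell=f_1(w_t),\qquad \mu=\Delta(w+w_t)+\lambda w_t-g(w)+h.
\]
It gives the continuity of $w_t$ and an identity that becomes \eqref{EE} once we integrate $\langle\nabla w,\nabla w_t\rangle$ and $\langle g(w)-h,w_t\rangle$ in time. For the term with $g$, use the chain rule for the absolutely continuous functions $w(\cdot,x)$ and Fubini's theorem.
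\end{proof}

We now come to the main step.

\begin{lemma}\label{bounded}
Every weak solution belongs to $C([0,T];L^\infty)$ and satisfies \eqref{B2}. Moreover, with $y=w+A^{-1}w_t$ and $b$ as in \eqref{ode},
\begin{equation}\label{rep}
y(t)=e^{\tau-t}y(\tau)+\int_\tau^te^{s-t}b(s)\,ds,\qquad 0\le\tau\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
The map $u\mapsto f(u)$ is continuous from $H_0^1$ to $L^2$. So
\[
b=A^{-1}\bigl(h-g(w)+(1+\lambda)w_t\bigr)-A^{-1}f_1(w_t)
\]
is defined for almost every $t$ and is measurable with values in $D(A)$. By \eqref{EB} and Lemma \ref{green},
\begin{equation}\label{bb}
\|b(t)\|_{L^\infty}\le Q(R)+C\langle f_1(w_t(t)),w_t(t)\rangle.
\end{equation}
In particular $b\in L^1(0,T;C(\overline\Omega))$. Taking $\phi=A^{-1}\psi$ with $\psi\in L^2$ in \eqref{W}, we get
\[
y(t)-y(0)+\int_0^ty\,ds=\int_0^tb\,ds,
\]
and \eqref{rep} follows.

Now $A^{-1}w_t\in C([0,T];L^\infty)$, with norm at most $Q(R)$, and $y(0)=w_0+A^{-1}w_1\in L^\infty$. So \eqref{rep} with $\tau=0$ shows that $y$ and $w$ belong to $C([0,T];L^\infty)$. By \eqref{bb},
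\[
\|w(t)\|_{L^\infty}\le e^{-t}\|w_0\|_{L^\infty}+Q(R)+C\int_0^t\langle f_1(w_t),w_t\rangle\,ds,
\]
and \eqref{EB} yields \eqref{B2}.
\end{proof}

\begin{lemma}\label{unique}
Any two weak solutions with data in $X$ satisfy \eqref{Lip}. In particular, the weak solution is unique.
\end{lemma}

\begin{proof}
Let $u=w-\tilde w$. By Lemma \ref{bounded}, $|w|,|\tilde w|\le Q(r)$. As $g\in C^1$, it follows that $\|g(w)-g(\tilde w)\|\le Q(r)\|u\|$. Apply Lemma \ref{trunc} with
\[
v=u_t,\qquad\ell=f_1(w_t)-f_1(\tilde w_t),\qquad\mu=\Delta(u+u_t)+\lambda u_t-g(w)+g(\tilde w).
\]
Here $\ell v\ge0$ because $f_1$ is nondecreasing. Since $\lambda\|u_t\|^2\le\|\nabla u_t\|^2$, we obtain
\[
\|(u(t),u_t(t))\|_{\cH}^2\le\|\xi-\tilde\xi\|_{\cH}^2+Q(r)\int_0^t\|u\|\,\|u_t\|\,ds.
\]
The inequalities of Poincar\'e and Gronwall give \eqref{Lip}.
\end{proof}

Lemmas \ref{exist}--\ref{unique} prove Theorem \ref{T1}; the bound \eqref{B1} follows from \eqref{EB}.

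\section{Dissipativity and asymptotic compactness}

For $\rho>0$ let
\[
K(\rho)=\{(u,v)\in D(A)\times H_0^1:\ \|Au\|+\|\nabla v\|\le\rho\}.
\]
This is a compact subset of $X$. Trajectories approach a set of this form whose radius depends only on the energy norm of the data.

\begin{lemma}\label{attract}
For every $R>0$ there is $\rho(R)>0$ such that, if $\xi\in X$ and $\|\xi\|_{\cH}\le R$, then
\[
\dist_X\bigl(S(t)\xi,K(\rho(R))\bigr)\le Q(\|\xi\|_X)\,e^{-t},\qquad t\ge1.
\]
\end{lemma}

\begin{proof}
Let $(w(t),w_t(t))=S(t)\xi$ and $t\ge1$. By \eqref{EB}, $\|S(t-1)\xi\|_{\cH}\le Q(R)$. Applying \eqref{smooth} with $T=1$ to the solution that starts from $S(t-1)\xi$, we get $\|\nabla w_t(t)\|\le Q(R)$. Hence $\|Ab(t)\|\le Q(R)$ for all $t\ge1$, by \eqref{Tru}. By \eqref{rep} with $\tau=1$,
\[
w(t)=e^{1-t}y(1)+z(t),\qquad z(t)=\int_1^te^{s-t}b(s)\,ds-A^{-1}w_t(t).
\]
Here $\|Az(t)\|\le Q(R)$, so $(z(t),w_t(t))\in K(\rho(R))$ for a suitable $\rho(R)$. Finally, $\|(y(1),0)\|_X\le Q(\|\xi\|_X)$ by \eqref{EB} and \eqref{B2}.
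\end{proof}

For a nonempty bounded set $B\subset X$, let $\omega(B)$ be the set of limits in $X$ of the sequences $S(t_n)\xi_n$ with $\xi_n\in B$ and $t_n\to\infty$.

\begin{lemma}\label{omega}
The set $\omega(B)$ is nonempty, compact and invariant, and it attracts $B$.
\end{lemma}

\begin{proof}
By Lemma \ref{attract}, every such sequence has a subsequence converging in $X$ to a point of a compact set $K(\rho)$ that depends only on $B$. So $\omega(B)$ is nonempty, attracts $B$ and lies in $K(\rho)$. It is closed by a diagonal argument, hence compact.

Fix $t\ge0$. Given $\xi_n\in B$ and $t_n\to\infty$, we can pass to a subsequence along which $S(t_n)\xi_n\to\eta$ and $S(t_n+t)\xi_n\to\zeta$ in $X$. Then $\eta,\zeta\in\omega(B)$, and $\zeta=S(t)\eta$ by \eqref{Lip}. The sequences can be chosen so that either $\eta$ or $\zeta$ is any prescribed point of $\omega(B)$. Thus $S(t)\omega(B)=\omega(B)$.
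\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first bound $\omega(B)$ independently of $B$. Let $\zeta$ maximize $E$ on the compact set $\omega(B)$. Write $\zeta=S(1)\eta$ with $\eta\in\omega(B)$, and let $w$ be the solution with data $\eta$. By \eqref{EE},
\[
E(\zeta)+\kappa\int_0^1\|\nabla w_t\|^2dt\le E(\eta)\le E(\zeta).
\]
So $w_t=0$ on $[0,1]$, and $\zeta=\eta=(u,0)$. Taking $\phi=u$ in \eqref{W} gives
\[
\kappa\|\nabla u\|^2-C\le\|\nabla u\|^2+\langle g(u),u\rangle=\langle h,u\rangle.
\]
Hence $\|\nabla u\|\le C$ and $E(\zeta)\le C$. By \eqref{coer}, $\|\xi\|_{\cH}\le R_0$ for all $\xi\in\omega(B)$, where $R_0$ does not depend on $B$.

Put $K_0=K(\rho(R_0))$ and $\cA=\omega(K_0)$. Applying Lemma \ref{attract} to $\omega(B)=S(t)\omega(B)$ and letting $t\to\infty$, we find that $\omega(B)\subset K_0$. Then $\omega(B)=S(n)\omega(B)\subset S(n)K_0$ for all $n$, so $\omega(B)\subset\cA$. By Lemma \ref{omega}, $\cA$ is compact and invariant and attracts every bounded set $B$. The choice $B=K_0$ shows that $\cA\subset K_0$.
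\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{trunc}
Let $v\in C_s(0,T;L^2)\cap L^2(0,T;H_0^1)$, $\mu\in L^2(0,T;H^{-1})$ and $\ell\in L^1((0,T)\times\Omega)$. Suppose that $\ell v\ge0$ almost everywhere and that
\[
\langle v(t)-v(0),\phi\rangle=\int_0^t\langle\mu-\ell,\phi\rangle\,ds\qquad\text{for all }t\in[0,T],\ \phi\in H_0^1\cap L^\infty.
\]
Then $\ell v\in L^1((0,T)\times\Omega)$, $v\in C([0,T];L^2)$, and for all $t\in[0,T]$
\begin{equation}\label{id}
\tfrac12\|v(t)\|^2+\int_0^t\langle\ell,v\rangle\,ds=\tfrac12\|v(0)\|^2+\int_0^t\langle\mu,v\rangle\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $J=(I+\varepsilon A)^{-1}$ with $\varepsilon>0$. This operator is self-adjoint on $L^2$ and bounded from $L^2$ to $H_0^1\cap L^\infty$. It is a contraction in $L^2$, in $H_0^1$ and, by the maximum principle, in $L^\infty$. It tends strongly to $I$ in $L^2$ as $\varepsilon\to0$.

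Taking $\phi=J\psi$, we see that $Jv\in W^{1,1}(0,T;L^2)$, with $\langle(Jv)_t,\psi\rangle=\langle\mu-\ell,J\psi\rangle$ for $\psi\in L^2$. Let $\theta_k(s)=\max\{-k,\min\{s,k\}\}$ and $\Theta_k(s)=\int_0^s\theta_k$. The functional $u\mapsto\langle\Theta_k(u),1\rangle$ is $C^1$ on $L^2$, with gradient $\theta_k(u)$. By the chain rule,
\[
\langle\Theta_k(Jv(t))-\Theta_k(Jv(0)),1\rangle=\int_0^t\langle\mu-\ell,\phi_\varepsilon\rangle\,ds,\qquad\phi_\varepsilon:=J\theta_k(Jv).
\]
We have $|\phi_\varepsilon|\le k$ and $\|\nabla\phi_\varepsilon\|\le\|\nabla v\|$, and $\phi_\varepsilon\to\theta_k(v)$ in $L^2(0,T;L^2)$ as $\varepsilon\to0$. So the convergence also holds weakly star in $L^\infty((0,T)\times\Omega)$ and weakly in $L^2(0,T;H_0^1)$. Therefore
\[
\langle\Theta_k(v(t))-\Theta_k(v(0)),1\rangle+\int_0^t\langle\ell,\theta_k(v)\rangle\,ds=\int_0^t\langle\mu,\theta_k(v)\rangle\,ds.
\]
As $k\to\infty$, $\Theta_k(s)\uparrow s^2/2$, $0\le\ell\theta_k(v)\uparrow\ell v$, and $\theta_k(v)\to v$ in $L^2(0,T;H_0^1)$. Monotone convergence gives $\ell v\in L^1$ and \eqref{id}. By \eqref{id}, $\|v(t)\|$ is continuous, so the weakly continuous function $v$ is strongly continuous.
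\end{proof}

\begin{lemma}\label{green}
Assume \eqref{Hf} and \eqref{He}. Then for every $v\in H_0^1$,
\[
\|A^{-1}f_1(v)\|_{L^\infty}\le C\bigl(1+\langle f_1(v),v\rangle\bigr).
\]
\end{lemma}

\begin{proof}
Choose $a>0$ with $|f_1(s)|\le ae^{a|s|}$. Separating the cases $L\le a|s|$ and $L>a|s|$, we see that
\[
|f_1(s)|\,L\le a\,sf_1(s)+a\,Le^L,\qquad s\in\R,\ L\ge0.
\]
Let $d$ be the diameter of $\Omega$ and put $L(x,x')=\log(d/|x-x'|)$. By the maximum principle, the Green function of $A$ lies between $0$ and $L/2\pi$. Since $f_1(v)\in L^2$ by \eqref{Tru}, for every $x\in\Omega$ we have
\begin{align*}
|A^{-1}f_1(v)(x)|&\le\frac1{2\pi}\int_\Omega|f_1(v(x'))|\,L(x,x')\,dx'\\
&\le\frac a{2\pi}\langle f_1(v),v\rangle+a\int_0^d\frac d\sigma\Bigl(\log\frac d\sigma\Bigr)\sigma\,d\sigma
=\frac a{2\pi}\langle f_1(v),v\rangle+ad^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{growth}
Condition \eqref{Hf} and the first condition in \eqref{HK} imply \eqref{He}.
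\end{lemma}

\begin{proof}
Let $p(s)=f(s)+\lambda_1s$. By \eqref{Hf} there is $\delta>0$ with $p'\ge\delta$, so $sp(s)\ge\delta s^2$. Hence
\[
M:=\int_{|s|\ge1}\frac{p'(s)}{sp(s)}\,ds\le\Bigl(1+\frac1\delta\Bigr)\int_{\R}\frac{|f'(s)|}{sp(s)+1}\,ds+\frac{2\lambda_1}{\delta}<\infty.
\]
For $s\ge1$ we get $\log(p(s)/p(1))=\int_1^sp'/p\le Ms$. In the same way, $\log(p(s)/p(-1))\le M|s|$ for $s\le-1$. So $p$, and with it $f$, is $O(e^{(M+1)|s|})$.
\end{proof}

\end{document}
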